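# A Short Proof of the Excess Risk Bounds for High-Dimensional Learning under Approximate Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ye, and Lee proved that second-order stationary points of a folded concave penalized empirical risk have a sample complexity poly-logarithmic in the dimension. Their theorem needs only approximate sparsity and no restricted strong convexity. Most of their proof goes into bounding the number of nonzero entries of the estimator. This paper shows that no such bound is needed. At the stationary points in question, the penalty itself dominates the gap between the population and empirical risks, up to a small constant. The theorem then follows from one weighted union bound, in the manner of Barron's complexity regularization. The proof is about a page long and uses no probabilistic result beyond Bernstein's inequality. It keeps the original assumptions and tuning parameters, and it removes the original requirements on the sample size.

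## 1. Introduction

This paper revisits *high-dimensional statistical learning* (HDSL), in which $p$ parameters are fitted to $n\ll p$ observations. Let $Z_1,\dots,Z_n$ be i.i.d. copies of a random vector $\mathcal Z$ with support $\mathcal W$, and let $L:\Re^p\times\mathcal W\to\Re$ be a measurable loss. The population and empirical risks are

$$
\mathbb L(\beta):=\mathbb E[L(\beta,\mathcal Z)],\qquad \mathcal L_n(\beta):=\frac1n\sum_{i=1}^nL(\beta,Z_i).
$$

We take $\mathbb L$ to be well-defined and bounded below. An estimator $\widehat\beta$ is judged by its *excess risk*, $\mathbb L(\widehat\beta)-\inf_\beta\mathbb L(\beta)$.

Following Fan and Li (2001) and Zhang (2010), we consider the regularized problem

$$
\inf_{\beta\in\Re^p}\Big\{\mathcal L_{n,\lambda}(\beta):=\mathcal L_n(\beta)+\sum_{j=1}^pP_\lambda(|\beta_j|)\Big\},\tag{1}
$$

where the *folded concave penalty* (FCP) is the minimax concave penalty with parameters $a,\lambda>0$:

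$$
P_\lambda(\theta):=\int_0^\theta\frac{[a\lambda-x]_+}{a}\,dx,\qquad\theta\ge0.\tag{2}
$$

A local search for (1) can be started from a solution to the Lasso problem (Tibshirani 1996),

$$
\min_{\beta\in\Re^p}\ \mathcal L_n(\beta)+\lambda|\beta|.\tag{3}
$$

Guarantees for such estimators usually rest on restricted strong convexity (RSC); see Negahban et al. (2012) and Loh and Wainwright (2015). Liu et al. (2017, 2019b) studied the points that satisfy the *significant subspace second-order necessary conditions* (S³ONC), and the latter paper obtained a rate of $n^{-1/4}$ without the RSC. Liu, Ye, and Lee (2022), hereafter LYL, weakened the assumptions and improved the rate to $n^{-1/3}$. Their main result is their Proposition 1, together with its special case, their Theorem 1. (We use the numbering of the arXiv version.)

The proof by LYL, the only one known to us, consists of four auxiliary propositions and two lemmata. It proceeds as follows.

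1. A uniform deviation bound is proved at each sparsity level.
2. Large values of $\|\widehat\beta\|_0$ are excluded, level by level, by contradiction.
3. A quadratic inequality is solved to find the largest level that remains.
4. The deviation bound is applied again at that level, and the result is simplified under lower bounds on $n$.

The low-rank analogue by Liu et al. (2019a) has the same structure.

In contrast, we never estimate $\|\widehat\beta\|_0$. We show that, with high probability and for a small $r$,

$$
|\mathbb L(\beta)-\mathcal L_n(\beta)|\le\frac{a\lambda^2}{2}\|\beta\|_0+r\qquad\text{for all $\beta$ with }\|\beta\|_\infty\le R.\tag{4}
$$

At an S³ONC solution, the first term on the right is exactly the penalty. Hence $\mathbb L(\widehat\beta)\le\mathcal L_{n,\lambda}(\widehat\beta)+r$, however many entries of $\widehat\beta$ are nonzero. The theorem already assumes an upper bound on $\mathcal L_{n,\lambda}(\widehat\beta)$, so the result follows. LYL need the support size because they discard the penalty of $\widehat\beta$ in their fourth stage. When it is kept, the support size cancels.

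The technique behind (4) is classical. A union bound over a grid, with weights that the penalty pays for, is the *complexity regularization* of Barron (1991) and Barron and Cover (1991); see also Barron et al. (1999). Chatterjee and Barron (2014) discuss the passage from a grid to continuous parameters.

Several ingredients also appear in LYL: the thresholding property of the S³ONC, the use of Bernstein's inequality with Lipschitz continuity, and the comparison with the Lasso. Each takes a few lines and is derived below. LYL also remark that the FCP resembles the $\ell_0$ penalty at S³ONC solutions, and that the latter may be easier to analyze. Our contribution is to observe that their choice of $\lambda$ already makes the FCP a complexity penalty in Barron's sense at these solutions, so that the analysis of the support size can be dropped.

### 1.1. Summary of results

Table 1 lists the bounds. The paper makes the following contributions.

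1. We give a short proof of one explicit bound (Proposition 1). Both main statements of LYL follow by substitution (Theorems 1 and 2), with the same $\lambda$, the same probabilities, and no requirement on $n$.
2. We show that a restriction on $a$, which LYL impose in their proof but omit from Part (ii) of their Theorem 1, cannot be dropped from that part (Remark 3).
3. As a by-product, another choice of $\lambda$ improves the rate from $n^{-1/3}$ to $n^{-1/2}$ for solutions with a small suboptimality gap (Corollary 1).

**Table 1.** Orders of the excess risk in $n$ and $p$, up to factors of $\ln n$. Here $\Gamma$ is the suboptimality gap and $\varepsilon_A$ is the error of the sparse approximation. The first two rows have the same order as in LYL.

| S³ONC solution | Bound proved here |
|---|---|
| With gap $\Gamma$ | $\frac{\ln p}{n^{2/3}}+\frac1{n^{1/3}}+\Gamma+\varepsilon_A$ |
| No worse than the Lasso solution | $\frac{\ln p}{n^{2/3}}+\frac{\sqrt{\ln p}}{n^{1/3}}+\varepsilon_A$ |
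| With gap $\Gamma$ and a retuned $\lambda$ | $\sqrt{\frac{\ln p}{n}}+\Gamma+\varepsilon_A$ |

### 1.2. Organization of the paper

Section 2 lists the assumptions, and Section 3 recalls the S³ONC. Section 4 states the bounds and derives the results of LYL. Section 5 concludes. The proof of Proposition 1 is in Appendix A.1, and the example for Remark 3 is in Appendix A.2.

We write $|\cdot|$, $\|\cdot\|$, and $\|\cdot\|_\infty$ for the 1-, 2-, and maximum norms, and $\|\cdot\|_0$ for the number of nonzero entries. The subexponential norm is $\|\cdot\|_{\psi_1}$, and $e_j$ is the $j$th unit vector. For a fixed $R\ge1$, we let $\mathcal B:=[-R,R]^p$.

## 2. Settings and assumptions

The assumptions are those of LYL. For almost every $z$, the loss $L(\cdot,z)$ has a gradient everywhere, and there is a constant $U_L>0$ such that

$$
|\partial_jL(\beta+\delta e_j,z)-\partial_jL(\beta,z)|\le U_L|\delta|\qquad\text{for all }\beta,\ \delta,\ j.
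$$

**Assumption 1 (approximate sparsity).** There are $L_g^*\le\inf_\beta\mathbb L(\beta)$, $\varepsilon_A\ge0$, and $\beta^\circ\in\mathcal B$ such that $\mathbb L(\beta^\circ)-L_g^*\le\varepsilon_A$. We let $s:=\|\beta^\circ\|_0\ge1$.

**Assumption 2.** For some $\sigma\ge1$ and all $\beta\in\mathcal B$, the risk $\mathbb L(\beta)$ is finite and $\|L(\beta,\mathcal Z)-\mathbb L(\beta)\|_{\psi_1}\le\sigma$.

**Assumption 3.** There is a measurable $\mathcal C:\mathcal W\to\Re_+$ such that $L(\cdot,z)$ is $\mathcal C(z)$-Lipschitz on $\mathcal B$ in the 2-norm for almost every $z$. Moreover, $\mathbb E\,\mathcal C(\mathcal Z)\le\mathcal C_\mu$ and $\|\mathcal C(\mathcal Z)-\mathbb E\,\mathcal C(\mathcal Z)\|_{\psi_1}\le\sigma_L$ for some $\mathcal C_\mu,\sigma_L\ge1$.

The vector $\beta^\circ$ is denoted by $\beta^*_{\varepsilon_A}$ in LYL. We use the abbreviations

$$
M:=\sigma_L+\mathcal C_\mu,\qquad\widetilde\zeta:=\ln(3eRM)>1,\qquad b:=\max\{1,\|\beta^\circ\|_\infty\}.
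$$

**Remark 1.** We use Bernstein's inequality in the following form (Vershynin 2012, Proposition 5.16). There is an absolute constant $c\in(0,1/2]$ such that, for i.i.d. $X_1,\dots,X_n$ with $\|X_1-\mathbb EX_1\|_{\psi_1}\le\kappa$,

$$
\mathbb P\left[\Big|\frac1n\sum_{i=1}^nX_i-\mathbb EX_1\Big|>\kappa\Big(\sqrt{\frac un}+\frac un\Big)\right]\le2e^{-cu}\qquad\text{for all }u\ge0.\tag{5}
$$

This $c$ is the constant that enters the choice of $\lambda$ in LYL.

## 3. Significant subspace second-order necessary conditions

**Definition 1 (LYL).** A vector $\widehat\beta$ satisfies the S³ONC of (1) if both of the following hold.

a. For each $j$, there is a subgradient $\varkappa_j$ of $|\cdot|$ at $\widehat\beta_j$ such that $\partial_j\mathcal L_n(\widehat\beta)+P'_\lambda(|\widehat\beta_j|)\varkappa_j=0$.

b. For each $j$ with $0<|\widehat\beta_j|<a\lambda$, we have $U_L+P''_\lambda(|\widehat\beta_j|)\ge0$.

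Put $\tau:=a\lambda^2/2$. By (2),

$$
0\le P_\lambda(\theta)\le\min\{\lambda\theta,\tau\}\ \text{ for all }\theta\ge0,\qquad P_\lambda(\theta)=\tau\ \text{ for }\theta\ge a\lambda.\tag{6}
$$

Also, $P''_\lambda=-1/a$ on $(0,a\lambda)$. If $a<1/U_L$, condition (b) therefore forces every nonzero entry of $\widehat\beta$ to have magnitude at least $a\lambda$. Thus every S³ONC solution obeys

$$
\mathcal L_{n,\lambda}(\widehat\beta)=\mathcal L_n(\widehat\beta)+\tau\|\widehat\beta\|_0.\tag{7}
$$

This identity is all that we use of the S³ONC.

## 4. Statistical performance bounds

We first state a general bound and then specialize it. Throughout this section, Assumptions 1–3 hold and $0<a<1/U_L$. As in LYL, we consider two conditions on the objective value. The first is that, for some $\Gamma\ge0$,

$$
\mathcal L_{n,\lambda}(\widehat\beta)\le\mathcal L_{n,\lambda}(\beta^\circ)+\Gamma.\tag{8}
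$$

The second is that, for some optimal solution $\widehat\beta^{\ell_1}$ to (3),

$$
\mathcal L_{n,\lambda}(\widehat\beta)\le\mathcal L_{n,\lambda}(\widehat\beta^{\ell_1}).\tag{9}
$$

**Proposition 1.** *Fix real numbers $m\in[1,n]$, $t>0$, and $\zeta\ge\ln(p\sqrt m)+\widetilde\zeta$. Let*

$$
\lambda:=\sqrt{\frac{8\sigma\zeta}{c\,a\,m}},\qquad\mathcal R:=\sigma\left(\frac{8s\zeta}{cm}+\frac{4t+2}{m}+\frac m{2n}\right).
$$

*With probability at least $1-4e^{-ct}-2e^{-cn}$, the following hold simultaneously for all S³ONC solutions $\widehat\beta\in\mathcal B$.*

*(i) If (8) holds, then $\mathbb L(\widehat\beta)-L_g^*\le\mathcal R+\Gamma+\varepsilon_A$.*

*(ii) If (9) holds, then $\mathbb L(\widehat\beta)-L_g^*\le\mathcal R+\lambda|\beta^\circ|+\varepsilon_A$.*

*Proof.* See Appendix A.1. ∎

The next two theorems are the main results of LYL, stated with their original right-hand sides. In both, $\widehat\beta$ is a random vector that almost surely lies in $\mathcal B$ and satisfies the S³ONC. The universal constant can be taken to be $C:=12/c$.

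**Theorem 1 (Proposition 1 of LYL).** *Let $0<\varrho<1/2$, $\zeta:=\ln(n^\varrho p)+\widetilde\zeta$, and $\lambda:=\sqrt{8\sigma\zeta/(can^{2\varrho})}$. Each bound below holds with probability at least $1-2(p+1)e^{-n/C}-6\exp(-2cn^{4\varrho-1})$.*

*(i) If (8) holds almost surely, then*

$$
\mathbb L(\widehat\beta)-L_g^*\le C\sigma\left(\frac{s\zeta}{n^{2\varrho}}+\sqrt{\frac{s\zeta}n}+\frac1{n^\varrho}+\frac1{n^{1-2\varrho}}+\frac1{n^{(1-\varrho)/2}}\right)+C\sqrt{\frac{\sigma(\Gamma+\varepsilon_A)}{n^{1-2\varrho}}}+\Gamma+\varepsilon_A.
$$

*(ii) If (9) holds almost surely, then*

$$
\mathbb L(\widehat\beta)-L_g^*\le C\sigma\left(\frac{s\zeta}{n^{2\varrho}}+\frac1{n^\varrho}+\frac1{n^{1-2\varrho}}\right)+\frac{C\,sb\,\sigma^{3/4}\sqrt\zeta}{\min\{a^{1/2}n^\varrho,\ a^{1/4}n^{(1-\varrho)/2}\}}+C\sqrt{\frac{\sigma\varepsilon_A}{n^{1-2\varrho}}}+\varepsilon_A.
$$

*Proof.* Apply Proposition 1 with $m=n^{2\varrho}$ and $t=2n^{4\varrho-1}$. The failure probability is at most $4\exp(-2cn^{4\varrho-1})+2e^{-cn}$. Since $s\zeta\ge1$, $c\le1/2$, and $|\beta^\circ|\le sb$, we have

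$$
\mathcal R\le\frac{9\sigma}c\left(\frac{s\zeta}{n^{2\varrho}}+\frac1{n^{1-2\varrho}}\right),\qquad\lambda|\beta^\circ|\le\frac2c\cdot\frac{sb\sqrt{\sigma\zeta}}{a^{1/2}n^\varrho}.\tag{10}
$$

Both parts follow, because $\sigma\ge1$ and the remaining terms are nonnegative. ∎

**Theorem 2 (Theorem 1 of LYL).** *Let $L_g^*=\inf_\beta\mathbb L(\beta)$, $\bar\zeta:=\ln(np)+\widetilde\zeta$, and $\lambda:=\sqrt{8\sigma[\ln(n^{2/3}p)+\widetilde\zeta]/(can^{2/3})}$. Each bound below holds with probability at least $1-2(p+1)e^{-n/C}-6e^{-n^{1/3}/C}$.*

*(i) If (8) holds almost surely, then*

$$
\mathbb L(\widehat\beta)-\inf_\beta\mathbb L(\beta)\le C\sigma\left(\frac{s\bar\zeta}{n^{2/3}}+\sqrt{\frac{s\bar\zeta}n}+\frac1{n^{1/3}}\right)+C\sqrt{\frac{\sigma(\Gamma+\varepsilon_A)}{n^{1/3}}}+\Gamma+\varepsilon_A.
$$

*(ii) If (9) holds almost surely and $a\le1$, then*

$$
\mathbb L(\widehat\beta)-\inf_\beta\mathbb L(\beta)\le Ca^{-1/2}s\sigma\left(\frac{\bar\zeta}{n^{2/3}}+\frac{b\sqrt{\bar\zeta}}{n^{1/3}}\right)+C\sqrt{\frac{\sigma\varepsilon_A}{n^{1/3}}}+\varepsilon_A.\tag{11}
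$$

*For $a>1$, the same bound holds with $a^{-1/2}$ replaced by $1$.*

*Proof.* Apply Proposition 1 with $m=n^{2/3}$, $t=2n^{1/3}$, and $\zeta=\ln(n^{2/3}p)+\widetilde\zeta\le\bar\zeta$. Then (10) holds with $\varrho=1/3$, which gives (i). For (ii), add the two bounds in (10) and use $\sqrt\sigma\le\sigma$ and $sb\sqrt{\bar\zeta}\ge1$. ∎

**Remark 2.** LYL state each of these four bounds under a lower bound on $n$. No such condition is needed here. The event in Proposition 1 does not depend on $\Gamma$, so $\Gamma$ may also depend on the data.

**Remark 3.** The restriction $a\le1$ is not printed in Theorem 1 of LYL. However, Proposition 5 of their electronic companion, from which they derive that theorem, assumes $a<1$. Some such restriction is necessary: Appendix A.2 shows that (11) is false for unrestricted $a$. The other three bounds hold for every $a<1/U_L$.

Balancing the terms of $\mathcal R$ gives a faster rate under (8).

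**Corollary 1.** *Let $\bar\zeta:=\ln(np)+\widetilde\zeta$, $n\ge s\bar\zeta$, and $\lambda^2:=\frac{8\sigma}{ca}\sqrt{\bar\zeta/(ns)}$. With probability at least $1-6e^{-cs\bar\zeta}$, every S³ONC solution $\widehat\beta\in\mathcal B$ that satisfies (8) obeys*

$$
\mathbb L(\widehat\beta)-L_g^*\le C\sigma\sqrt{\frac{s\bar\zeta}n}+\Gamma+\varepsilon_A.
$$

*Proof.* Apply Proposition 1 with $\zeta=\bar\zeta$, $t=s\bar\zeta$, and $m=\sqrt{ns\bar\zeta}$. Then $\mathcal R\le(8/c+7)\,\sigma\sqrt{s\bar\zeta/n}$, and $8/c+7\le C$. ∎

**Remark 4.** This order agrees with the uniform bound of Yuan and Li (2020) for empirical risk minimization under a sparsity constraint. The tuning uses $s$. It does not improve the rate under (9), where the term $\lambda|\beta^\circ|$ favors a smaller $\lambda$.

## 5. Conclusion

The excess risk bounds of LYL follow from one inequality. At every S³ONC solution in $\mathcal B$, the penalized empirical risk bounds the population risk from above, up to a small constant. Proving this directly removes the need to control the support size of the estimator, and with it the requirements on the sample size. It also gives explicit constants and, after retuning, a rate of $n^{-1/2}$ for solutions with a small suboptimality gap.

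## Appendix A. Technical proofs

### A.1. Proof of Proposition 1

Let $\Delta:=\mathbb L-\mathcal L_n$ and $r:=\sigma\big(\frac{2t+1}m+\frac m{4n}\big)$. The choice of $\lambda$ gives $\tau=4\sigma\zeta/(cm)$, so $\mathcal R=2s\tau+2r$. Steps 1 and 2 show that, with probability at least $1-4e^{-ct}-2e^{-cn}$,

$$
|\Delta(\beta)|\le\tau\|\beta\|_0+r\qquad\text{for all }\beta\in\mathcal B.\tag{12}
$$

Step 3 deduces the proposition.

**Step 1 (a weighted union bound).** Let $h:=1/(2Mm\sqrt p)$ and $G:=\mathcal B\cap h\mathbb Z^p$. Each coordinate of a point in $G$ ranges over zero and $N$ nonzero values, where $N\le2R/h$. The assumption on $\zeta$ gives

$$
e^{2\zeta}\ge(3eRMp)^2m\ge8RMmp^{3/2}\ge2pN.
$$

For each $g\in G$, apply (5) to the variables $L(g,Z_i)$ with $\kappa=\sigma$ and $u=u_g:=t+2\zeta\|g\|_0/c$. The failure probabilities add up to at most

$$
\sum_{g\in G}2e^{-cu_g}=2e^{-ct}\big(1+Ne^{-2\zeta}\big)^p\le2e^{-ct}e^{1/2}\le4e^{-ct},
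$$

where the equality holds because the sum factors over the coordinates. Note that $\sqrt{u/n}\le u/m+m/(4n)$ by the AM–GM inequality, and $u/n\le u/m$ since $m\le n$. Outside the failure events, every $g\in G$ therefore satisfies

$$
|\Delta(g)|\le\sigma\Big(\frac{2u_g}m+\frac m{4n}\Big)=\tau\|g\|_0+r-\frac\sigma m.\tag{13}
$$

**Step 2 (rounding).** By (5) with $u=n$, we have $\frac1n\sum_i\mathcal C(Z_i)\le\mathcal C_\mu+2\sigma_L$, except with probability $2e^{-cn}$. Since $\mathbb L$ is $\mathcal C_\mu$-Lipschitz on $\mathcal B$, the function $\Delta$ is then $2M$-Lipschitz on $\mathcal B$.

Given $\beta\in\mathcal B$, round each entry toward zero to a multiple of $h$. The result is a point $g\in G$ with $\|g\|_0\le\|\beta\|_0$ and

$$
|\Delta(\beta)-\Delta(g)|\le2Mh\sqrt p=\frac1m\le\frac\sigma m.
$$

Together with (13), this proves (12).

**Step 3 (cancellation).** Suppose that (12) holds, and let $\widehat\beta\in\mathcal B$ be an S³ONC solution that satisfies (8). Then

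$$
\begin{aligned}
\mathbb L(\widehat\beta)&\le\mathcal L_n(\widehat\beta)+\tau\|\widehat\beta\|_0+r&&\text{by (12)}\\
&=\mathcal L_{n,\lambda}(\widehat\beta)+r&&\text{by (7)}\\
&\le\mathcal L_n(\beta^\circ)+s\tau+\Gamma+r&&\text{by (8) and (6)}\\
&\le\mathbb L(\beta^\circ)+2s\tau+2r+\Gamma&&\text{by (12)}.
\end{aligned}
$$

Since $\mathbb L(\beta^\circ)\le L_g^*+\varepsilon_A$, Part (i) follows.

If (9) holds instead, then (6) and the optimality of $\widehat\beta^{\ell_1}$ give

$$
\mathcal L_{n,\lambda}(\widehat\beta)\le\mathcal L_n(\widehat\beta^{\ell_1})+\lambda|\widehat\beta^{\ell_1}|\le\mathcal L_n(\beta^\circ)+\lambda|\beta^\circ|\le\mathcal L_{n,\lambda}(\beta^\circ)+\lambda|\beta^\circ|.
$$

This is (8) with $\Gamma=\lambda|\beta^\circ|$, so Part (ii) follows from Part (i). ∎

### A.2. The restriction on $a$ in (11)

This example supports Remark 3 and is not used in any proof above. Fix $p\ge3$ and let $n$ be large. Let $\mathcal Z$ be uniform on $\{-1,1\}$, and set

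$$
L(\beta,z):=(z+n^{-1/2})\sin^2\!\Big(\frac{\pi\beta_1}{2n}\Big),\qquad R:=n,\qquad a:=\frac{n^2}{10},\qquad\beta^\circ:=e_2+e_3.
$$

All the assumptions hold with $U_L=\pi^2/n^2<1/a$, $\sigma=2$, $\sigma_L=\mathcal C_\mu=1$, $s=2$, and $L_g^*=\varepsilon_A=0$. With $\lambda$ as in Theorem 2, we have $\tau=O(n^{-2/3}\ln n)$ and $a\lambda=n\sqrt{\tau/5}<n$.

Put $w:=n^{-1/2}+\frac1n\sum_iZ_i$. Minimizing (1) reduces to minimizing the even function

$$
f(x):=w\sin^2\!\Big(\frac{\pi x}{2n}\Big)+P_\lambda(|x|).
$$

This function is concave on $[0,a\lambda]$, because $U_L<1/a$, and it is at least $\min\{w,0\}+\tau$ on $[a\lambda,\infty)$. Since $f(0)=0$ and $f(n)=w+\tau$, its minimum is $\min\{0,w+\tau\}$.

Let $\widehat\beta:=ne_1$ if $w+\tau<0$, and $\widehat\beta:=0$ otherwise. Then $\widehat\beta\in\mathcal B$ is a global minimizer of (1). Problem (3) has a solution because the loss is bounded and continuous, so (9) holds. The S³ONC holds as well, because $\nabla\mathcal L_n(\widehat\beta)=0$ and each entry of $\widehat\beta$ is zero or exceeds $a\lambda$.

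As $\sqrt n\,\tau\to0$, the central limit theorem gives $\mathbb P[w+\tau<0]\to\Phi(-1)>0.15$, where $\Phi$ is the standard normal distribution function. On this event, the excess risk equals $n^{-1/2}$. The right-hand side of (11) is $O(n^{-4/3}\sqrt{\ln n})$, and the permitted failure probability tends to zero. The sample size requirement of LYL, which here reads $n>Ca^{-1}\bar\zeta s^{3/2}$, is also met. Hence no universal constant makes (11) valid for all $a<1/U_L$. ∎
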